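\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\title{On a sharp trace inequality for the decaying solutions of non-integrable equations of Korteweg--de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
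\maketitle

\begin{abstract}
We show that the first trace formula of the Korteweg--de Vries (KdV) equation survives, as an inequality, when integrability is lost. We consider long wave equations whose nonlinearity is quadratic at the origin, including the generalized KdV, Benjamin--Bona--Mahony, Kawahara and Whitham equations. If a localized solution of any size tends uniformly to zero, at any rate, then its asymptotic velocity distribution $\nu$ satisfies $\int|v|^{-1}\dd\nu(v)\leqslant-\int u\dd x$. This yields a necessary condition for decay in terms of the mass $M$, the momentum $Q$ and the energy $H$. For the generalized KdV, Benjamin--Bona--Mahony and Whitham equations it reads $Q^2+6HM\leqslant0$, and for KdV the constant $6$ is optimal. We also prove that at the wave front a decaying solution is $O(t^{-2/3}\log t)$ in the mean, whereas the linear rate is $t^{-1/3}$. The main tool is a monotonicity formula for the energy located ahead of the front, which rests on a non-polynomial sum of squares.

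\medskip
\noindent\textbf{AMS Classification (2020)} 35Q53, 35B40, 35Q35, 35C08, 37K40
\end{abstract}

\section{Introduction}

The long time behavior of localized solutions to the \emph{Korteweg--de Vries equation}
\begin{equation}\label{kdv}
u_t+(u_{xx}+u^2)_x=0,\qquad x\in\R,\ t>0,
\end{equation}
is encoded in the spectrum of the operator $-\partial_x^2-\frac13u(0,\cdot)$. Each eigenvalue produces a soliton, and in the absence of eigenvalues the solution decays. In the second case the \emph{trace formulas} of Zakharov and Faddeev \cite{ZF} express the conserved quantities
\[
M=\int u\dd x,\qquad Q=\int u^2\dd x,\qquad H=\int\Big(\frac12u_x^2-\frac13u^3\Big)\dd x
\]
through the transmission coefficient $\mathcal T$. Let $\nu$ be the image of the positive measure $-\frac{72}{\pi}k^2\log|\mathcal T(k)|\dd k$ under the group velocity map $k\mapsto v=-12k^2$. Then
\begin{equation}\label{ZFformulas}
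\int\frac{\dd\nu(v)}{|v|}=-M,\qquad \int\dd\nu(v)=Q,\qquad \int|v|\dd\nu(v)=6H.
\end{equation}
The last two identities have counterparts for the linear equation. The first one is a nonlinear effect: it says that radiation carries negative mass, in an amount inversely proportional to its speed. By the Cauchy--Schwarz inequality, \eqref{ZFformulas} implies
\begin{equation}\label{kdvcrit}
Q^2+6HM\leqslant0 .
\end{equation}
Hence every datum that violates \eqref{kdvcrit} generates a soliton.

Let us recall the main results on the asymptotics for \eqref{kdv}. The emergence of solitons was proved by Eckhaus and Schuur \cite{ES}. The solutions without solitons were described by Ablowitz and Segur \cite{AS} and by Deift, Venakides and Zhou \cite{DVZ}; in the region $|x|\lesssim t^{1/3}$ they have the self-similar size $t^{-2/3}$. All these works rely on inverse scattering. By energy methods, Ifrim, Koch and Tataru \cite{IKT} proved that localized data of size $\varepsilon$ obey the linear decay bounds for $t\ll\varepsilon^{-3}$. The optimality of this time scale is again obtained from inverse scattering.

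Many other models for long waves, such as the Benjamin--Bona--Mahony (BBM) equation \cite{BBM} and the Whitham equation \cite{KLPS}, have three conserved quantities of the same kind, but no inverse scattering theory. For non-integrable equations the global dynamics is understood mainly in two regimes. On the one hand, small solutions decay when the nonlinearity vanishes to a sufficiently high order, see \cite{Albert,CW,Morgan}; quadratic nonlinearities are outside the range of these results. On the other hand, solitary waves are asymptotically stable in many cases, see \cite{PW,MM1} and the recent paper \cite{CDM}. For general data there is the elementary remark that a solution with $H<0$ cannot decay. We have not found in the literature any version of the first identity in \eqref{ZFformulas}, or of \eqref{kdvcrit}, for a non-integrable equation.

We ask, therefore, whether these relations depend on integrability at all. We study the Cauchy problem
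\begin{equation}\label{eq}
\begin{cases}
u_t=\partial_xB\big(Lu-f(u)\big),&x\in\R,\ t>0,\\
u(0,x)=u_0(x),&x\in\R,
\end{cases}
\end{equation}
where $f(u)=u^2+O(u^3)$, the Fourier multiplier $L$ behaves like $-\partial_x^2$ at low frequencies, and $B$ is the identity or, for the BBM equation, $(1-\partial_x^2)^{-1}$. The equation is written in the frame that moves with the longest linear waves. We prove that every decaying solution satisfies the three relations in \eqref{ZFformulas}, the first and the third as inequalities (Theorem \ref{thm:trace}). No smallness of the data, no rate of decay and no closeness to an integrable equation is assumed. The criterion \eqref{kdvcrit} follows (Theorem \ref{thm:crit}), with the same constant as for KdV in the case of the generalized KdV, BBM and Whitham equations. We also recover the rate $t^{-2/3}$ at the front, in the mean and up to a logarithm (Theorem \ref{thm:front}).

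The proof compares the mass and the energy that lie ahead of a smooth cut of width $\kappa^{-1}$. The flux of the mass through the cut is essentially $u^2$. This positivity was used by Mu\~noz and Ponce \cite{MP} to prove local decay under a uniform $L^1$ bound. We combine it with Jensen's inequality along a line in space-time, a device known from blow-up proofs for semilinear wave equations \cite{Zhou,CP}. The new point is that the flux of the energy has a sign as well, although the energy density has none: radiation carries positive energy to the left, and solitary waves carry negative energy to the right. For defocusing equations the sign of this flux is evident, and it was exploited by Tao \cite{Tao}; his comparison of the centers of $u^2$ and of the energy has recently been developed for focusing equations with higher powers in \cite{A1,A2}. The monotonicity formulas of Martel and Merle \cite{MM1,MM2}, which go back to Kato's identity \cite{Kato83}, use a cut that moves with positive speed, so that the nonlinear terms are perturbative. For a cut at rest they are not perturbative, however small the solution is, and we control them by the algebraic identity \eqref{sos}. It follows that a decaying solution has essentially nonnegative energy ahead of every cut. This in turn forbids a positive mass ahead of the cut, so the total flux of $u^2$ through it cannot exceed $-M$.

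\paragraph{Notation} We denote by $\|\cdot\|$ and $\jb{\cdot,\cdot}$ the norm and the scalar product of $L^2(\R)$, by $\mathcal S$ the Schwartz class, and by $\mathcal C_0(\R)$ the space of continuous functions vanishing at infinity. The Fourier transform is unitary, $D=-i\partial_x$, $\jb{k}=(1+|k|^2)^{1/2}$ and $[y]_+=\max\{y,0\}$. The symbols $\lesssim$ and $\approx$ stand for one-sided and two-sided inequalities up to positive constants. In Section \ref{sec:mono} constants depend only on the equation, while in Section \ref{sec:decay} they may depend on the solution too.

\section{Main results}

Let $L=\ell(D)$ and $B=b(D)$. Throughout the paper we make the following assumptions:
\begin{itemize}
\item[$(A_1)$] $f\in\mathcal C^\infty(\R;\R)$ and $f(u)=u^2+O(u^3)$ as $u\to0$;
\item[$(A_2)$] $\ell$ is even and holomorphic in a strip around $\R$, real and nondecreasing on $[0,+\infty)$, and $\ell(k)=k^2+O(k^4)$ as $k\to0$; moreover, for some $m\geqslant0$ we have $\ell(k)\approx k^2\jb{k}^{m-2}$ on $\R$ and $|\ell'(k)|\lesssim\jb{k}^{m-1}$ in the strip;
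\item[$(A_3)$] either $b=1$ (\emph{KdV case}), or $\ell(k)=k^2$ and $b(k)=(1+k^2)^{-1}$ (\emph{BBM case}).
\end{itemize}
We put
\[
F(u):=\int_0^uf(z)\dd z,\qquad\beta(k):=kb(k),\qquad\omega(k):=\beta(k)\ell(k),\qquad\Lambda:=\sup_{k\neq0}\frac{\omega'(k)}{\ell(k)}\in[3,+\infty).
\]
Linear waves of frequency $k$ travel with velocity $-\omega'(k)\leqslant0$.

\begin{exam}\label{ex:models}
The following equations are covered, with any $f$ as in $(A_1)$; see Section \ref{sec:models}.
\begin{itemize}
\item Generalized KdV and generalized BBM: $\ell(k)=k^2$ and $\Lambda=3$.
\item Whitham: $b=1$, $\ell(k)=6\big(1-\sqrt{\tanh(k)/k}\,\big)$ and $\Lambda=3$.
\item Generalized intermediate long wave: $b=1$, $\ell(k)=3(k\coth k-1)$ and $\Lambda=3$.
\item Kawahara: $b=1$, $\ell(k)=k^2+\gamma k^4$ with $\gamma>0$, and $\Lambda=5$.
\end{itemize}
\end{exam}

The quantities
\[
M:=\int u\dd x,\qquad Q:=\int\varrho\dd x,\qquad H:=\int e\dd x,\qquad\text{where}\quad e:=\frac12uLu-F(u),
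\]
are conserved. Here $\varrho:=u^2$ in the KdV case and $\varrho:=u^2+2F(u)$ in the BBM case. In the BBM case, $Q+2H=\|u\|_{H^1}^2$.

\begin{defn}
A \emph{decaying solution} is a real-valued solution $u\in\mathcal C^1([0,+\infty);\mathcal S)$ to \eqref{eq} such that $\|u(t)\|_{L^\infty}\to0$ as $t\to+\infty$.
\end{defn}

We work in the Schwartz class for convenience. Since the symbols are smooth, this class is preserved by the flow as long as the solution stays regular, by the usual weighted energy estimates (cf.\ \cite{Kato83}). No bound on the Schwartz seminorms, or on the $L^1$ norm, is required as $t\to+\infty$.

\begin{defn}\label{def:nu}
For $t>0$ let $\nu_t$ be the measure given by $\int\varphi\dd\nu_t=\int\varphi(x/t)u(t,x)^2\dd x$. A measure $\nu$ is an \emph{asymptotic velocity distribution} of $u$ if, for some sequence $T_n\to+\infty$,
\[
\frac1{\log T_n}\int_1^{T_n}\Big(\int\varphi\dd\nu_t\Big)\frac{\dd t}t\longrightarrow\int\varphi\dd\nu\qquad\text{for every }\varphi\in\mathcal C_0(\R).
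\]
\end{defn}

Such a measure always exists, because $\|u(t)\|$ is bounded. If $\nu_t$ has a weak limit, then $\nu$ is that limit.

\subsection{The trace inequality and a criterion for non-decay}

\begin{theorem}\label{thm:trace}
Assume $(A_1)$--$(A_3)$. Let $u$ be a decaying solution to \eqref{eq} and let $\nu$ be any asymptotic velocity distribution of $u$. Then $\nu([0,+\infty))=0$ and
\begin{equation}\label{trace}
\int\frac{\dd\nu(v)}{|v|}\leqslant-M,\qquad\int\dd\nu(v)=Q,\qquad\int|v|\dd\nu(v)\leqslant2\Lambda H.
\end{equation}
\end{theorem}

\begin{remark}
For a solution that is asymptotic to a linear wave with profile $u_+$, possibly with a logarithmic phase correction, $\nu$ is the image of $|\widehat{u}_+(k)|^2\dd k$ under $-\omega'$. For the generalized KdV equation the first inequality in \eqref{trace} then reads $\|u_+\|_{\dot H^{-1}}^2\leqslant-3M$.
\end{remark}

\begin{theorem}\label{thm:crit}
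Assume $(A_1)$--$(A_3)$. If $u_0\in\mathcal S$ is the datum of a decaying solution to \eqref{eq}, then $M\leqslant0$, $Q\geqslant0$, $H\geqslant0$ and
\begin{equation}\label{crit}
Q^2+2\Lambda HM\leqslant0.
\end{equation}
In other words, if one of these four inequalities fails, then either the solution does not exist globally in $\mathcal S$, or $\limsup_{t\to+\infty}\|u(t)\|_{L^\infty}>0$.
\end{theorem}

For the BBM equation all solutions are global \cite{BBM}, so only the second alternative can occur. The theorem applies to all data with $M\geqslant0$ and $Q\neq0$, and also to an open set of data with negative mass and positive energy; an explicit family is given in Section \ref{sec:models}. The next result shows that the constant is sharp.

\begin{prop}\label{prop:sharp}
For every $\lambda<6$ the KdV equation \eqref{kdv} has a decaying solution with $Q^2+\lambda HM>0$.
\end{prop}

\begin{remark}
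Theorems \ref{thm:trace} and \ref{thm:crit} give necessary conditions for decay. We do not prove that equality holds in \eqref{trace} for non-integrable equations, nor that the non-decaying solutions resolve into solitary waves.
\end{remark}

\subsection{Rate of decay at the front}

If $M\neq0$, the solution to the linearized equation has size $t^{-1/3}$ in the region $|x|\lesssim t^{1/3}$. By Theorem \ref{thm:crit}, every decaying solution with $Q\ne0$ has $M\ne0$. Nevertheless, it is much smaller in that region.

\begin{theorem}\label{thm:front}
Assume $(A_1)$--$(A_3)$ and let $u$ be a decaying solution to \eqref{eq}. Then there are $C,T_0>0$ such that, for every $T\geqslant T_0$ and every interval $I\subset[-T^{1/3}\log T,+\infty)$ of length $T^{1/3}$,
\[
\bigg(\frac1{T|I|}\int_T^{2T}\!\!\int_Iu(t,x)^4\dd x\dd t\bigg)^{1/4}\leqslant C\,T^{-2/3}\log T .
\]
\end{theorem}

\section{Monotonicity of the localized energy}\label{sec:mono}

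Let $\alpha(y):=\frac12(1+\tanh y)$. For small $\kappa>0$ and $X\in\R$ we introduce the weights
\[
a(x):=\alpha(\kappa(x-X)),\qquad \tau:=2a-1,\qquad w:=a'=\frac\kappa2\sech^2(\kappa(x-X)),\qquad\chi:=\sqrt w .
\]
They satisfy
\begin{equation}\label{weights}
\int w\dd x=1,\qquad|\chi'|\leqslant\kappa\chi,\qquad|\partial_x^jw|\leqslant C_j\kappa^jw,\qquad w(x-y)\leqslant \mathrm e^{2\kappa|y|}w(x).
\end{equation}
In this section $u$ is any real Schwartz solution to \eqref{eq}. Its localized mass, momentum and energy are
\[
\cM_\kappa(t,X):=\int au\dd x,\qquad\cQ_\kappa(t,X):=\int a\varrho\dd x,\qquad\cH_\kappa(t,X):=\int ae\dd x .
\]
To treat both cases of $(A_3)$ at once, we set $(s,r):=(m,0)$ in the KdV case and $(s,r):=(1,1)$ in the BBM case. Then $m=s+r$, $r\leqslant s$, $m-1\leqslant s$, and
\begin{equation}\label{symb0}
\ell(k)\approx k^2\jb{k}^{s+r-2},\qquad\omega'(k)\approx k^2\jb{k}^{s-r-2}\qquad\text{on }\R .
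\end{equation}
By Cauchy's estimates, in a smaller strip we have, for every $j\geqslant1$,
\begin{equation}\label{symb1}
|\ell^{(j)}(k)|\lesssim\jb{k}^{m-1},\qquad|\omega^{(j)}(k)|\lesssim\jb{k}^{s-r},\qquad|\beta^{(j)}(k)|\lesssim\jb{k}^{-2r}.
\end{equation}
Finally, we write $U:=\chi u$, $N:=\chi f(u)$ and
\[
n_\kappa(t,X):=\int wu^2\dd x=\|U\|^2,\qquad\cD_\kappa(t,X):=\big\|D^2\jb{D}^{s-2}U\big\|^2+\int wu^4\dd x .
\]
We drop the index $\kappa$ when no confusion can arise. Since $w\dd x$ is a probability measure, Jensen's inequality gives
\begin{equation}\label{jensen}
|\partial_X\cM|^2=\Big(\int wu\dd x\Big)^2\leqslant n\leqslant\cD^{1/2},\qquad\text{and hence}\qquad\|U\|_{H^s}\lesssim\cD^{1/4}+\cD^{1/2}.
\end{equation}

\begin{prop}\label{prop:flux}
There are $\delta_0\in(0,1)$ and $c_1,C>0$ such that, if $\kappa\leqslant\delta_0$ and $\|u(t)\|_{L^\infty}\leqslant\delta_0$, then at time $t$ and for every $X$
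\begin{equation}\label{mono}
\partial_t\cH\leqslant-c_1\cD+C\kappa^8 .
\end{equation}
Moreover, for every $g\in\mathcal C^1(\R)$ with $|g|\leqslant1$ and $|g'|\leqslant1$,
\begin{equation}\label{density}
\Big|\int gwe\dd x\Big|\leqslant C\big(\cD+\cD^{3/4}+\kappa^6\big).
\end{equation}
\end{prop}

\subsection{Fluxes through the cut}

Let $p$ be holomorphic and of polynomial growth in a strip containing $\{|\operatorname{Im}k|\leqslant\kappa\}$. We define
\[
p^\circ(k):=\frac{p(k+i\kappa)+p(k-i\kappa)}2,\qquad p^\#(k):=\frac{p(k+i\kappa)-p(k-i\kappa)}{2i\kappa}=\frac12\int_{-1}^1p'(k+i\kappa\theta)\dd\theta .
\]
Our weights have the advantage that the commutators are explicit:
\begin{equation}\label{comm}
\chi\,p(D)u=p^\circ(D)U-i\kappa\tau\,p^\#(D)U,\qquad i[p(D),a]u=\chi\,p^\#(D)U .
\end{equation}
The second formula is known from the theory of positive commutators, cf.\ \cite{Kato91}. To check both, let $X=0$ and $u_1:=u/(2\cosh\kappa x)$. Then $au=\mathrm e^{\kappa x}u_1$ and $(1-a)u=\mathrm e^{-\kappa x}u_1$ belong to $\mathcal S$, and a shift of the contour gives $p(D)(\mathrm e^{\pm\kappa x}u_1)=\mathrm e^{\pm\kappa x}p(D\mp i\kappa)u_1$. Adding these two identities we get the first formula. The second one follows from $[p(D),a]=(1-a)p(D)a-ap(D)(1-a)$ and from $(1-a)\mathrm e^{\kappa x}=a\mathrm e^{-\kappa x}=\frac12\sech\kappa x$.

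By Taylor's formula and \eqref{symb1},
\begin{equation}\label{symb2}
|\omega^\#-\omega'|\lesssim\kappa^2\jb{k}^{s-r},\qquad|\beta^\#-\beta'|\lesssim\kappa^2\jb{k}^{-2r}\qquad\text{on }\R .
\end{equation}

\begin{lemma}\label{lem:fluxes}
For small $\kappa$ and $\|u(t)\|_{L^\infty}\leqslant1$ we have
\begin{align}
\partial_t\cM&=n+O\big(\|u\|_{L^\infty}\,n+\kappa^2n^{1/2}\big),\label{fluxM}\\
\partial_t\cQ&=-\jb{U,\omega^\#(D)U}+O\big(\|u\|_{L^\infty}\,n\big),\label{fluxQ}\\
-2\,\partial_t\cH&=\big\langle\chi Lu-N,\ \omega^\#(D)U-\beta^\#(D)N\big\rangle.\label{fluxH}
\end{align}
\end{lemma}

\begin{proof}
We write $f$ for $f(u)$. The equation gives $\partial_t\cM=\int(Bw)f\dd x-\int(BLw)u\dd x$. Each of the symbols $b\ell$ and $b-1$ has the form $k^2(1+k^2)^jp(k)$, where $j\in\mathbb N$ and $p$ is holomorphic and $O(\jb{k}^{-2})$ in a strip. The convolution kernel of $p(D)$ decays exponentially, so \eqref{weights} yields $|BLw|+|Bw-w|\lesssim\kappa^2w$. Since $f=u^2+O(|u|^3)$ and $\int w|u|\dd x\leqslant n^{1/2}$, we obtain \eqref{fluxM}.

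The operators $J:=\partial_xB=i\beta(D)$ and $JL=i\omega(D)$ are real and antisymmetric. By \eqref{comm},
\[
[J,a]=\chi\beta^\#(D)\chi,\qquad[JL,a]=\chi\omega^\#(D)\chi .
\]
In the KdV case it follows that $\partial_t\cQ=-\jb{U,\omega^\#(D)U}+2\int w(uf-F(u))\dd x$. In the BBM case the equation reads $u_t=u_x-J(u+f)$, and therefore
\[
\partial_t\cQ=2\jb{a(u+f),u_t}=-\int w\varrho\dd x+\jb{U+N,\beta^\#(D)(U+N)} .
\]
Here $\beta^\#=1-\omega^\#$ is bounded and $\|N\|\lesssim\|u\|_{L^\infty}\|U\|$. This proves \eqref{fluxQ} in both cases.

Finally, let $G:=Lu-f$, so that $u_t=JG$. Then
\[
2\,\partial_t\cH=\jb{aG,JG}+\jb{L(au)-af,JG}=\jb{G,\,aJG-JL(au)+J(af)}=-\big\langle G,[JL,a]u-[J,a]f\big\rangle,
\]
which is \eqref{fluxH}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flux}}

For the KdV equation, the right-hand side of \eqref{fluxH} is essentially $\int w(u_{xx}+u^2)(3u_{xx}+u^2)\dd x$. The integrand has no sign, and all its terms have the same size under the KdV scaling. The integral, however, is coercive.

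\begin{lemma}\label{lem:sos}
There are absolute constants $c_0\in(0,1)$ and $C>0$ such that every real $\phi\in\mathcal S$ satisfies
\[
\int w\big(3\phi_{xx}^2+4\phi^2\phi_{xx}+\phi^4\big)\dd x\geqslant c_0\int w\big(\phi_{xx}^2+\phi^4\big)\dd x-C\kappa^8 .
\]
\end{lemma}

We first reduce the proposition to this lemma, and prove the lemma afterwards. Let $\Pi(k):=\eta^2/(\eta^2+k^2)$. We fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
\ell(k)\omega'(k)\geqslant\Big(3-\frac{c_0}2\Big)k^4\Pi(k)^2\qquad\text{for all }k\in\R .
\end{equation}
This is possible because $\ell\omega'=3k^4+O(k^6)$ near $0$, the function $\ell\omega'$ is bounded below by a positive constant away from $0$, and $k^4\Pi^2\leqslant\min\{k^4,\eta^4\}$.

Within this proof we use the following terminology. A quantity is \emph{controlled} if it is $O(\cD^{1/2}+\kappa^4)$ whenever $\kappa+\|u\|_{L^\infty}$ is small enough. It is \emph{small} if, for every $\epsilon>0$, there are $\delta_\epsilon,C_\epsilon>0$ such that it is bounded by $\epsilon\cD^{1/2}+C_\epsilon\kappa^4$ whenever $\kappa+\|u\|_{L^\infty}\leqslant\delta_\epsilon$. Small quantities are controlled. We write $A\simeq A'$ if $|A-A'|$ is bounded by a finite sum of products of a small and a controlled quantity. In that case, for every $\epsilon>0$,
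\begin{equation}\label{negl}
|A-A'|\leqslant\epsilon\cD+C_\epsilon\kappa^8\qquad\text{if $\kappa+\|u\|_{L^\infty}$ is small enough.}
\end{equation}

\medskip\noindent\textbf{Step 1: removing $\kappa$ from the symbols.}
Let $p$ be even and holomorphic in a strip, with $|p'(k)|\lesssim\jb{k}^s$ there. Then $|p^\circ-p|\lesssim\kappa^2\jb{k}^s$ on $\R$. Since $p^\#$ is odd, we also have $|p^\#|\lesssim|k|\jb{k}^{s-1}$. Moreover, $\|D\jb{D}^{s-1}U\|^2\leqslant\cD^{1/2}\|U\|_{H^s}$. Hence, by \eqref{comm} and \eqref{jensen},
\begin{equation}\label{conj}
\|\chi p(D)u-p(D)U\|\lesssim\kappa^2\cD^{1/4}+\kappa\cD^{3/8}+\kappa\cD^{1/2},
\end{equation}
which is small by Young's inequality. This applies to $p=\ell$ and to $p=k^2\Pi$.

By \eqref{symb0} and \eqref{symb1}, the norms $\|N\|$, $\|LU\|_{H^{-r}}$, $\|\omega'(D)U\|_{H^r}$ and $\|\beta'(D)N\|_{H^r}$ are controlled. By \eqref{symb2} and \eqref{jensen}, the $H^r$ norms of $(\omega^\#-\omega')(D)U$ and $(\beta^\#-\beta')(D)N$ are small. Reading \eqref{fluxH} as a pairing between $H^{-r}$ and $H^r$, we find
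\begin{equation}\label{step1}
-2\,\partial_t\cH\simeq\jb{U,(\ell\omega')(D)U}-\jb{N,(\omega'+\beta'\ell)(D)U}+\jb{N,\beta'(D)N}.
\end{equation}

\medskip\noindent\textbf{Step 2: the nonlinear term has low frequency.}
Let $\phi:=\Pi(D)u$ and $Y:=D^2\Pi(D)U$. The kernel of $\Pi(D)$ is a probability density, so $\|\phi\|_{L^\infty}\leqslant\|u\|_{L^\infty}$. The norm $\|Y\|$ is controlled, because $s\geqslant0$, and $\|\chi\phi_{xx}+Y\|$ is small by \eqref{conj}. In particular, $\|\chi\phi_{xx}\|$ is controlled. From $u-\phi=-\eta^{-2}\phi_{xx}$ and $(A_1)$ we get
\[
\|\chi u^2-\chi\phi^2\|\leqslant2\eta^{-2}\|u\|_{L^\infty}\|\chi\phi_{xx}\|,\qquad\|N-\chi u^2\|\lesssim\|u\|_{L^\infty}\cD^{1/2}.
\]
Both quantities are small, and thus $\|\chi\phi^2\|$ is controlled. Two integrations by parts give
\[
3\int w\phi^2\phi_x^2\dd x=-\int w\phi^3\phi_{xx}\dd x+\frac14\int w''\phi^4\dd x\lesssim\|u\|_{L^\infty}\|\chi\phi^2\|\,\|\chi\phi_{xx}\|+\kappa^2\|\chi\phi^2\|^2 .
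\]
Consequently, $\|(\chi\phi^2)_x\|\leqslant\kappa\|\chi\phi^2\|+2\|\chi\phi\phi_x\|$ is small, and so is
\begin{equation}\label{lowN}
\|D\jb{D}^{-1}N\|\leqslant\|N-\chi\phi^2\|+\|(\chi\phi^2)_x\| .
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
The expansions at $k=0$, together with \eqref{symb0} and \eqref{symb1}, show that
\[
|\beta'-1|\lesssim\frac{|k|}{\jb{k}},\qquad|\omega'+\beta'\ell-4k^2\Pi|\lesssim\frac{|k|}{\jb{k}}\,k^2\jb{k}^{s-2}.
\]
Since \eqref{lowN} is small, it follows from \eqref{step1} and Step 2 that
\begin{align*}
-2\,\partial_t\cH&\simeq\jb{U,(\ell\omega')(D)U}-4\jb{N,Y}+\|N\|^2\\
&\simeq\Big(\jb{U,(\ell\omega')(D)U}-(3-c_0)\|Y\|^2\Big)+c_0\int wu^4\dd x\\
&\qquad+\int w\Big(3\phi_{xx}^2+4\phi^2\phi_{xx}+\phi^4-c_0\big(\phi_{xx}^2+\phi^4\big)\Big)\dd x .
\end{align*}
By \eqref{eta}, the first bracket is at least $\frac{c_0}6\jb{U,(\ell\omega')(D)U}$, which is comparable to $\|D^2\jb{D}^{s-2}U\|^2$ by \eqref{symb0}. The last integral is at least $-C\kappa^8$ by Lemma \ref{lem:sos}. We obtain \eqref{mono} by choosing first $\epsilon$ in \eqref{negl}, and then $\delta_0$, sufficiently small.

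To prove \eqref{density}, note that $\int w|F(u)|\dd x\lesssim\int w|u|^3\dd x\leqslant\cD^{3/4}$. By Step 1 the norm $\|\chi Lu\|_{H^{-r}}$ is controlled. Since $r\in\{0,1\}$ and $r\leqslant s$, we deduce from \eqref{jensen} that
\[
|\jb{gU,\chi Lu}|\lesssim\|U\|_{H^s}\|\chi Lu\|_{H^{-r}}\lesssim\big(\cD^{1/4}+\cD^{1/2}\big)\big(\cD^{1/2}+\kappa^4\big)\lesssim\cD+\cD^{3/4}+\kappa^6 .
\]
This completes the proof of Proposition \ref{prop:flux}.

\begin{proof}[Proof of Lemma \ref{lem:sos}]
Set $z:=|\phi_x|^{2/3}$ and
\[
\Gamma:=\phi_x\Big(-\phi^2+\frac65\phi z-\frac32z^2\Big).
\]
This is a $\mathcal C^1$ function of $(\phi,\phi_x)$. Using $\phi_x^2=z^3$, we compute
\[
\Gamma_x=\phi_{xx}\Big(-\phi^2+2\phi z-\frac72z^2\Big)-2\phi z^3+\frac65z^4 .
\]
Expanding the squares, one verifies the pointwise identity
\begin{equation}\label{sos}
\begin{split}
3\phi_{xx}^2+4\phi^2\phi_{xx}+\phi^4+\Gamma_x&=3\Big(\phi_{xx}+\frac12\phi^2+\frac13\phi z-\frac7{12}z^2\Big)^2\\
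&\quad+\frac14\Big((\phi-z)^2-\frac16z^2\Big)^2+\frac1{180}z^4 .
\end{split}
\end{equation}
The right-hand side is a polynomial in $(\phi_{xx},\phi,z)$ that vanishes only at the origin. It is homogeneous of degree $4$ when these variables have the weights $(2,1,1)$. Hence it is at least $2c_0(\phi_{xx}^2+\phi^4+z^4)$ for some $c_0\in(0,1)$. We multiply \eqref{sos} by $w$ and integrate. Since $|\Gamma|\lesssim(\phi^4+z^4)^{7/8}$, Young's inequality and \eqref{weights} give
\[
\Big|\int w\Gamma_x\dd x\Big|\leqslant\int|w'||\Gamma|\dd x\leqslant c_0\int w(\phi^4+z^4)\dd x+C\kappa^8,
\]
and the lemma follows.
\end{proof}

\section{Asymptotics of the decaying solutions}\label{sec:decay}

From now on $u$ is a decaying solution. Decreasing $\delta_0$ if necessary, we deduce from \eqref{fluxM} that
\begin{equation}\label{Mcrude}
\frac12n-C\kappa^4\leqslant\partial_t\cM\leqslant\frac32n+C\kappa^4\qquad\text{if }\kappa\leqslant\delta_0\text{ and }\|u(t)\|_{L^\infty}\leqslant\delta_0 .
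\end{equation}
A translation in time changes neither $M,Q,H$ nor the asymptotic velocity distributions. We may therefore assume that $\|u(t)\|_{L^\infty}\leqslant\delta_0$ for all $t\geqslant0$, and we always take $\kappa\leqslant\delta_0$. The conservation laws show that $\|u(t)\|$ is bounded, and then that
\begin{equation}\label{bounds}
\|u(t)\|^2=Q+O(\|u(t)\|_{L^\infty}),\qquad\jb{u(t),Lu(t)}=2H+O(\|u(t)\|_{L^\infty}),\qquad\|u(t)\|_{H^{m/2}}\lesssim1 .
\end{equation}
Since $u_0\in\mathcal S$ and $a(x)\leqslant \mathrm e^{-\kappa X}$ for $x\leqslant X/2$, we also have
\begin{equation}\label{initial}
|\cM_\kappa(0,X)|+|\cH_\kappa(0,X)|\lesssim \mathrm e^{-\kappa X}+X^{-5}\qquad\text{for }X\geqslant1 .
\end{equation}

\subsection{Lower bound for the localized energy}

\begin{prop}\label{prop:lower}
There is $C>0$ such that $\cH_\kappa(t,X)\geqslant-C\kappa^5$ for all $\kappa\leqslant\delta_0$, $t\geqslant0$ and $X\in\R$.
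\end{prop}

\begin{proof}
We start from the rough bounds
\begin{equation}\label{rough}
-C\big(\kappa+\|u(t)\|_{L^\infty}\big)\leqslant\cH_\kappa(t,X)\leqslant C .
\end{equation}
To prove them, put $g:=\sqrt a$ and write $\jb{au,Lu}=\jb{gu,L(gu)}+\jb{gu,[g,L]u}$. Multiplication by $g$ is uniformly bounded on $H^{m/2}$, so the first term is nonnegative and bounded. On the Fourier side, the kernel of $[g,L]$ is bounded by a constant times
\[
|\widehat{g'}(k-k')|\,\frac{|\ell(k)-\ell(k')|}{|k-k'|}\lesssim|\widehat{g'}(k-k')|\,\jb{k-k'}^m\jb{k}^{m/2}\jb{k'}^{m/2}.
\]
As $(\sqrt\alpha)'\in\mathcal S$, we have $\int\jb{k}^m|\widehat{g'}(k)|\dd k\lesssim\kappa$. Hence the second term is $O(\kappa)$. Together with $\int|F(u)|\dd x\lesssim\|u\|_{L^\infty}$, this gives \eqref{rough}.

The error $\kappa^8$ in \eqref{mono} is not integrable in time, so we let the cut widen. Fix $\kappa$, $X$ and $t_0\geqslant0$, and set
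\[
\kappa_j:=2^{-j}\kappa,\qquad t_{j+1}:=t_j+\kappa_j^{-3},\qquad h_j(t):=\cH_{\kappa_j}(t,X),\qquad d_j(t):=\cD_{\kappa_j}(t,X).
\]
We claim that
\begin{equation}\label{widen}
h_{j+1}(t_{j+1})\leqslant h_j(t_j)+C\kappa_j^5 .
\end{equation}
Denote by $a_j,\tau_j,w_j$ the weights with parameter $\kappa_j$. The duplication formula for $\tanh$ gives
\[
a_j-a_{j+1}=\frac1{\kappa_{j+1}}\,\frac{\tau_{j+1}}{1+\tau_{j+1}^2}\,w_{j+1}.
\]
Thus \eqref{density} implies $|h_{j+1}-h_j|\lesssim\kappa_j^{-1}(d_{j+1}+d_{j+1}^{3/4})+\kappa_j^5$. On the interval $[t_j,t_{j+1}]$ we have $h_j(t)\leqslant h_j(t_j)+C\kappa_j^5$ by \eqref{mono}. Therefore, for a suitable $C_1$, the function $y(t):=h_{j+1}(t)-h_j(t_j)-C_1\kappa_j^5$ satisfies on this interval
\[
\kappa_j[y]_+\lesssim d_{j+1}+d_{j+1}^{3/4}.
\]
By \eqref{rough}, $y$ is bounded. Considering separately $d_{j+1}\leqslant1$ and $d_{j+1}\geqslant1$, we conclude that $\kappa_j[y]_+\lesssim d_{j+1}^{3/4}$. Now we apply \eqref{mono} to $h_{j+1}$. The rescaled function $\widetilde y(\theta):=\kappa_j^{-5}y(t_j+\kappa_j^{-3}\theta)$ then obeys
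\[
\widetilde y\,'\leqslant-c\,[\widetilde y\,]_+^{4/3}+C\qquad\text{on }[0,1],
\]
with $c,C>0$ independent of $j,\kappa,X,t_0$. If $A=A(c,C)$ is large, $A\theta^{-3}$ is a strict supersolution on $(0,1]$, and it tends to $+\infty$ as $\theta\to0^+$. Hence $\widetilde y(1)\leqslant A$, which proves \eqref{widen}.

Summing \eqref{widen}, we find $h_j(t_j)\leqslant\cH_\kappa(t_0,X)+C\kappa^5$ for all $j$. On the other hand, $\kappa_j\to0$, $t_j\to+\infty$ and $u$ decays, so \eqref{rough} gives $\liminf_jh_j(t_j)\geqslant0$.
\end{proof}

\subsection{Upper bound for the localized mass}

\begin{prop}\label{prop:mass}
For every $R>0$ and $y\in\R$ we have $\displaystyle\limsup_{\kappa\to0^+}\cM_\kappa(R/\kappa,y/\kappa)\leqslant0$.
\end{prop}

\begin{proof}
Suppose that $\cM_\kappa(R/\kappa,y/\kappa)\geqslant\mu>0$ along a sequence $\kappa\to0^+$. Put $T:=\kappa^{-3}$ and $X_*:=\sqrt{\mu T}$. Let $t\mapsto(t,X(t))$ be the segment from $(R/\kappa,y/\kappa)$ to $(T,X_*)$. Its velocity $v$ satisfies $v^2T\to\mu$. By \eqref{Mcrude} and \eqref{jensen},
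\[
\frac{\mathrm d}{\mathrm dt}\cM_\kappa(t,X(t))\geqslant\frac12n-|v|n^{1/2}-C\kappa^4\geqslant-\frac12v^2-C\kappa^4 .
\]
Integrating along the segment, we get $\cM_\kappa(T,X_*)\geqslant\frac\mu2-o(1)$.

We now keep the cut fixed at $X_*$. By \eqref{initial}, both $\cM_\kappa(0,X_*)$ and $\cH_\kappa(0,X_*)$ are $o(\kappa^5)$. The upper bound in \eqref{Mcrude} then gives $\int_0^Tn_\kappa(t,X_*)\dd t\geqslant\frac\mu4$ for small $\kappa$. By \eqref{jensen} and the Cauchy--Schwarz inequality,
\[
\int_0^T\cD_\kappa(t,X_*)\dd t\geqslant\int_0^Tn_\kappa(t,X_*)^2\dd t\geqslant\frac{\mu^2}{16}\kappa^3 .
\]
Integrating \eqref{mono}, we arrive at
\[
\cH_\kappa(T,X_*)\leqslant-\frac{c_1\mu^2}{16}\kappa^3+C\kappa^5 .
\]
For small $\kappa$ this contradicts Proposition \ref{prop:lower}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:trace} and \ref{thm:crit}}

\noindent\textbf{The first inequality.}
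Fix $R>0$ and $y\in\R$. We integrate \eqref{fluxM} over $[0,R/\kappa]$ at $X=y/\kappa$. Since $n\leqslant\frac\kappa2\|u\|^2\lesssim\kappa$, the error terms contribute at most
\[
C\kappa\int_0^{R/\kappa}\|u(t)\|_{L^\infty}\dd t+CR\kappa,
\]
which tends to $0$ with $\kappa$. Moreover, $\cM_\kappa(0,y/\kappa)=\int\alpha(\kappa x-y)u_0(x)\dd x\to\alpha(-y)M$. Hence Proposition \ref{prop:mass} gives
\[
\limsup_{\kappa\to0^+}\int_0^{R/\kappa}\!\!\int\kappa\,\alpha'(\kappa x-y)\,u(t,x)^2\dd x\dd t\leqslant-\alpha(-y)M .
\]
With $\rho=1/\kappa$ and $t=\theta\rho$, this becomes
\begin{equation}\label{occupation}
\limsup_{\rho\to+\infty}\int_0^R\!\!\int\alpha'(\theta v-y)\dd\nu_{\theta\rho}(v)\dd\theta\leqslant-\alpha(-y)M .
\end{equation}
Let $T_n$ be as in Definition \ref{def:nu}. The masses of the measures $\nu_t$ are bounded. Thus, for each $\theta>0$, the averages $(\log T_n)^{-1}\int_1^{T_n}\nu_{\theta\rho}\,\rho^{-1}\dd\rho$ converge to $\nu$ when tested on $\mathcal C_0(\R)$. We average the double integral in \eqref{occupation} in the same way and use dominated convergence in $\theta$. Letting afterwards $R\to+\infty$, we obtain
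\[
\int\Big(\int_0^{+\infty}\alpha'(\theta v-y)\dd\theta\Big)\dd\nu(v)\leqslant-\alpha(-y)M .
\]
The inner integral equals $\alpha(-y)/|v|$ for $v<0$, equals $\alpha(y)/v$ for $v>0$, and is infinite for $v=0$. Hence $\nu(\{0\})=0$. Dividing by $\alpha(-y)$, we find
\[
\int_{v<0}\frac{\dd\nu(v)}{|v|}+\mathrm e^{2y}\int_{v>0}\frac{\dd\nu(v)}{v}\leqslant-M\qquad\text{for every }y\in\R .
\]
This shows that $\nu([0,+\infty))=0$ and proves the first inequality in \eqref{trace}.

\medskip\noindent\textbf{The other two relations.}
Fix $\kappa$. By Plancherel's theorem in the variable $X$,
\[
\int|\widehat U(k)|^2\dd X=\big(|\widehat\chi|^2*|\widehat u|^2\big)(k),
\]
where $|\widehat\chi(k)|^2=\kappa^{-1}\gamma_0(k/\kappa)$ for a fixed probability density $\gamma_0\in\mathcal S$. By \eqref{symb2} and the definition of $\Lambda$, we have $|\omega^\#|\leqslant\Lambda\ell+C\kappa^2\jb{k}^m$. It follows that $|\omega^\#|*|\widehat\chi|^2\leqslant\Lambda\ell+C\kappa\jb{k}^m$. Since $\int n\dd X=\|u\|^2$, we deduce from \eqref{fluxQ} and \eqref{bounds} that
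\begin{equation}\label{totalflux}
\int|\partial_t\cQ_\kappa(t,X)|\dd X\leqslant2\Lambda H+C\big(\kappa+\|u(t)\|_{L^\infty}\big).
\end{equation}
For $A,t>0$ let $\zeta(X):=\min\{|X|,At\}$. As $Q$ is conserved, $\cQ_\kappa(t,X)-\cQ_\kappa(0,X)\to0$ for $X\to\pm\infty$. We integrate by parts and use that $\zeta$ is $1$-Lipschitz:
\[
\int\zeta'(X)\big(\cQ_\kappa(t,X)-\cQ_\kappa(0,X)\big)\dd X=\int\zeta(x)\big(\varrho(t,x)-\varrho(0,x)\big)\dd x+O(\kappa^{-1}).
\]
Here $\int\zeta|\varrho(0,\cdot)|\dd x\leqslant\int|x||\varrho(0,x)|\dd x$ and $\|\varrho(t)-u(t)^2\|_{L^1}\to0$. We divide by $t$, use \eqref{totalflux}, and let first $t\to+\infty$ and then $\kappa\to0^+$. The result is
\[
\limsup_{t\to+\infty}\int\min\{|v|,A\}\dd\nu_t(v)\leqslant2\Lambda H .
\]
By \eqref{bounds}, $\nu_t(\R)\to Q$. The function $[A-|v|]_+=A-\min\{|v|,A\}$ belongs to $\mathcal C_0(\R)$, and so
\[
\nu(\R)\leqslant Q,\qquad\int[A-|v|]_+\dd\nu(v)\geqslant AQ-2\Lambda H .
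\]
Dividing the second inequality by $A$ and letting $A\to+\infty$, we see that $\nu(\R)=Q$. The same inequality now reads $\int\min\{|v|,A\}\dd\nu\leqslant2\Lambda H$, and monotone convergence completes the proof of Theorem \ref{thm:trace}.

The signs of $M$, $Q$ and $H$ in Theorem \ref{thm:crit} can be read off from \eqref{trace}. Finally, the Cauchy--Schwarz inequality gives
\[
Q^2=\Big(\int\dd\nu\Big)^2\leqslant\int\frac{\dd\nu(v)}{|v|}\int|v|\dd\nu(v)\leqslant-2\Lambda HM,
\]
which is \eqref{crit}.

\subsection{Proof of Theorem \ref{thm:front}}

To allow for the translation in time made at the beginning of this section, we prove the estimate on the larger interval $[T/2,2T]$. By \eqref{density} with $g=1$, we have $|\partial_X\cH|\lesssim\cD+\cD^{3/4}+\kappa^6$. Hence, along a segment $X(t)$ whose velocity $v$ is small enough, \eqref{mono} and Young's inequality give
\begin{equation}\label{HJ}
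\frac{\mathrm d}{\mathrm dt}\cH_\kappa(t,X(t))\leqslant-c_1\cD+C|v|\big(\cD+\cD^{3/4}+\kappa^6\big)+C\kappa^8\leqslant C\big(v^4+\kappa^8\big).
\end{equation}
Let $T$ be large, let $\kappa:=T^{-1/3}$, let $X$ be the midpoint of $I$, and put $X_0:=\max\{X,2T^{1/3}\log T\}$. By \eqref{initial}, $|\cH_\kappa(0,X_0)|\lesssim\kappa^5$. The segment from $(0,X_0)$ to $(T/2,X)$ has velocity $|v|\leqslant6T^{-2/3}\log T$. Thus \eqref{HJ} yields
\[
\cH_\kappa(T/2,X)\leqslant CT^{-5/3}(\log T)^4 .
\]
We integrate \eqref{mono} at the fixed point $X$ and use Proposition \ref{prop:lower} at time $2T$:
\[
c_1\int_{T/2}^{2T}\cD_\kappa(t,X)\dd t\leqslant\cH_\kappa(T/2,X)-\cH_\kappa(2T,X)+C\kappa^5\leqslant CT^{-5/3}(\log T)^4 .
\]
Since $\cD\geqslant\int wu^4\dd x$ and $w\gtrsim|I|^{-1}$ on $I$, Theorem \ref{thm:front} follows.

\section{The criterion for the model equations}\label{sec:models}

In this last section we prove Proposition \ref{prop:sharp}, check the claims of Example \ref{ex:models}, and exhibit data of negative mass to which Theorem \ref{thm:crit} applies.

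\paragraph{The KdV equation: proof of Proposition \ref{prop:sharp}}
Let $\psi\in\mathcal S$ be real and nonzero, and let $q$ solve the defocusing modified KdV equation $q_t+q_{xxx}-6q^2q_x=0$ with datum $\varepsilon\psi$. This solution is global in $\mathcal S$, it is bounded in $H^2$ by the conservation laws, and $\|q(t)\|_{L^\infty}\to0$ by the asymptotics of Deift and Zhou \cite{DZ}. By interpolation, $\|q_x(t)\|_{L^\infty}\to0$ as well. Hence the Miura transform \cite{Miura} $u:=-3(q_x+q^2)$ is a decaying solution to \eqref{kdv}. As $\varepsilon\to0$,
\[
M=-3\varepsilon^2\|\psi\|^2,\qquad Q=9\varepsilon^2\|\psi'\|^2+O(\varepsilon^3),\qquad H=\frac92\varepsilon^2\|\psi''\|^2+O(\varepsilon^3),
\]
and therefore
\[
\frac{Q^2}{-HM}\longrightarrow\frac{6\,\|\psi'\|^4}{\|\psi\|^2\|\psi''\|^2}.
\]
For $\psi(x)=\mathrm e^{-x^2}\cos(Kx)$ the last quotient tends to $6$ as $K\to+\infty$. This proves the proposition.

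\paragraph{The generalized KdV and Kawahara equations}
For $b=1$ and $\ell(k)=k^2+\gamma k^4$ we have $\omega'/\ell=(3+5\gamma k^2)/(1+\gamma k^2)$. Thus $m=2$ and $\Lambda=3$ if $\gamma=0$, while $m=4$ and $\Lambda=5$ if $\gamma>0$.

\paragraph{The BBM equation}
If $\widetilde u_t+\widetilde u_x+f(\widetilde u)_x-\widetilde u_{xxt}=0$, then $u(t,x):=\widetilde u(t,x+t)$ solves \eqref{eq} in the BBM case. Here $\omega'/\ell=(3+k^2)/(1+k^2)^2$, so $\Lambda=3$. For $f(u)=u^2$, Theorem \ref{thm:crit} shows that the solution does not tend uniformly to zero whenever
\[
\bigg(\int\Big(u_0^2+\frac23u_0^3\Big)\dd x\bigg)^2+\int\big(3(u_0')^2-2u_0^3\big)\dd x\int u_0\dd x>0 .
\]

\paragraph{The Whitham and intermediate long wave equations}
The symbols in Example \ref{ex:models} are holomorphic for $|\operatorname{Im}k|<1$, and they satisfy the bounds in $(A_2)$ with $m=0$ and $m=1$, respectively. We use the expansions
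\[
\frac{\tanh k}k=\sum_{j\geqslant0}\frac2{k^2+\pi^2(j+\frac12)^2},\qquad k\coth k-1=\sum_{j\geqslant1}\frac{2k^2}{k^2+\pi^2j^2}.
\]
As a function of $k^2$, the first sum is decreasing and log-convex, so its square root is decreasing and convex. The second sum is increasing and concave in $k^2$. In both cases $\ell$ is an increasing concave function of $k^2$ that vanishes at $0$. Hence $0\leqslant k\ell'\leqslant2\ell$ and $\Lambda=3$.

\paragraph{Data with negative mass and positive energy}
Consider any of the above equations with $\Lambda=3$, and let
\[
u_0(x)=\varepsilon^2\psi(\varepsilon x),\qquad\psi(x)=\Big(x-\frac1{20}\Big)\mathrm e^{-x^2/2}.
\]
As $\varepsilon\to0^+$ we have $M=\varepsilon M_0$, $Q=\varepsilon^3(Q_0+o(1))$ and $H=\varepsilon^5(H_0+o(1))$, where $M_0,Q_0,H_0$ are the KdV invariants of $\psi$. Evaluating the Gaussian integrals, we find $-0.13<M_0<0$, $Q_0>0.89$ and $0<H_0<0.7$. Hence $Q_0^2+6H_0M_0>0.24$. For all small $\varepsilon$ these data have negative mass and positive energy, and by Theorem \ref{thm:crit} none of them generates a decaying solution.

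\end{document}
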